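\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf The embeddedness problem for Bryant trinoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the properly embedded mean curvature one surfaces of genus zero with three ends in hyperbolic $3$-space. They lie in a family of immersed trinoids parametrized by the product of an open triangle and an interval. We prove that on each interval the trinoid is embedded exactly above one threshold, which varies continuously. Thus the moduli space of embedded trinoids is homeomorphic to $\R^3$. A single threshold is also obtained for the cousins of the Jorge--Meeks $n$-noids, for every $n\geq 3$.
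\end{abstract}

\section{Introduction}

Surfaces of constant mean curvature one in $\HH^3$, or \emph{Bryant surfaces}, are governed by the Liouville equation
\begin{equation}\label{lio}
\Delta\log\phi=-2\phi .
\end{equation}
Indeed, if $ds^2$ and $K$ are the metric and the curvature of such a surface, then $-K\,ds^2=\phi|dz|^2$ for a solution $\phi$. The associated holomorphic representation \cite{Bry,UY1} has produced many complete immersed examples, but it gives little information on whether they are embedded.

Collin, Hauswirth and Rosenberg \cite{CHR} proved that a properly embedded Bryant surface of finite topology has finite total curvature. Unless it is a horosphere, each of its ends is asymptotic to an end of a catenoid cousin. Such an end has a \emph{growth} $\nu$: in a suitable half-space model it is a graph whose height is of order $|\zeta|^{\nu}$ as $\zeta\to\infty$. With one end there is only the horosphere, and with two ends there are only catenoid cousins \cite{dCL,LeRo,CHR}. The next case is the following \emph{embeddedness problem}:
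\begin{quote}
Find all properly embedded Bryant surfaces of genus zero with three ends.
\end{quote}

The immersed trinoids were classified by Umehara and Yamada \cite{UY4}; see also \cite{BPS,Dan,FKK}. Bobenko, Pavlyukevich and Springborn \cite{BPS} wrote them in terms of hypergeometric functions. They observed from computer images that the symmetric ones are embedded on one side of a single value of the parameter and self-intersect on the other. G\'alvez and Mira \cite{GaMi} recall from \cite{BPS} that the question can be reduced to the planar geodesics of the trinoid, and record it as an important open problem. Embedded examples were later proved to exist near degenerate configurations by gluing \cite{PaPi,Tra}.

The objective of this paper is to solve the problem on the whole space of trinoids. Let $\mathbf T$ be the open triangle $\{b\in\R^3: b_j>0,\ b_1+b_2+b_3=1\}$. For $(b,t)\in\mathbf T\times(0,1)$ there is a trinoid $M_{b,t}$ whose growths $\nu_j\in(0,1)$ satisfy
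\begin{equation}\label{growths}
\nu_j(2-\nu_j)=4t\,b_j(1-b_j),\qquad j=1,2,3.
\end{equation}
We shall prove (Theorem \ref{class}):
\begin{quote}
There is a continuous function $\tau:\mathbf T\to(0,1)$ such that the properly embedded Bryant surfaces of genus zero with three ends are, up to isometries, exactly the $M_{b,t}$ with $t>\tau(b)$.
\end{quote}
The threshold $\tau(b)$ is the last value of $t$ at which one of three explicit plane curves touches itself. We do not obtain a closed formula for it.

The parameter $t$ is that of the Umehara--Yamada deformation \cite{UY2}, which fixes the hyperbolic Gauss map and scales the Hopf differential. The main difficulty is that the normal velocity of this deformation changes sign, so the surfaces are not nested. We show that the \emph{sum} of the velocities at the two preimages of a double point of a planar geodesic is nevertheless positive. Hence increasing $t$ pulls apart any two sheets that are about to cross.

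The paper is organized as follows. Section 2 studies a family of solutions of \eqref{lio} with conical singularities, and proves the comparison estimate on which the rest depends. In Section 3 we build Bryant surfaces with $n$ ends from these solutions, and analyze their ends and planar geodesics. Section 4 proves the existence and uniqueness of the threshold. Section 5 contains the classification of embedded trinoids and further applications.

\section{Liouville equation}

For column vectors in $\C^2$ write $[x,y]=x_1y_2-x_2y_1$. A \emph{configuration} consists of $n\geq3$ distinct real numbers $z_j$ and weights $b_j>0$ with $\sum b_j=1$. We put $\Sigma=(\C\cup\{\infty\})\setminus\{z_1,\dots,z_n\}$, $c_j=b_j(1-b_j)$, and
\[
w=\prod_j(z-z_j)^{b_j},\qquad \ell=\frac{w'}{w},\qquad
q=-\frac{w''}{w}=\sum_j\frac{b_j}{(z-z_j)^2}-\ell^2,
\]
\[
s=w\left(\frac1w\binom z1\right)'=\binom{1-z\ell}{-\ell}
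=-\sum_j\frac{b_j}{z-z_j}\binom{z_j}{1}.
\]
Then $[s,s']=q$, and $q=c_j(z-z_j)^{-2}+\cdots$ at $z_j$. The spinor $s\sqrt{dz}$ is holomorphic and nowhere zero on $\Sigma$, including at $\infty$. By the Cauchy--Schwarz inequality, $q>0$ on the real axis.

These objects are covariant under M\"obius transformations if $w$ is regarded as a differential of order $-1/2$. Call \emph{arcs} the $n$ components of $\Sigma\cap(\R\cup\{\infty\})$. By covariance we may assume that a given arc is a bounded interval, and that either of its endpoints is the left one and equals $0$.

For $t>0$ with all $4tc_j\leq 1$ we set
\[
\mu_j=\sqrt{1-4tc_j},\qquad \nu_j=1-\mu_j .
\]

\begin{lem}\label{ineq}
If $t<1$, then $\sum\nu_k<2$ and $2\nu_j<\sum\nu_k$ for all $j$. If $t>1$, then $\sum\nu_k>2$ or $2\nu_j>\sum\nu_k$ for some $j$.
\end{lem}

\begin{proof}
Put $a_j=\nu_j/2$, so that $a_j(1-a_j)=tc_j$. Let $b_1$ be the largest weight. Since $c_1-c_j=(b_1-b_j)(1-b_1-b_j)$, the number $a_1$ is the largest of the $a_j$. We have $d\log a_j/d\log t=(1-a_j)/(1-2a_j)$. So each $a_j$ increases with $t$, and $a_j/a_1$ strictly decreases unless $b_j=b_1$.

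At $t=1$ we have $a_j=\min(b_j,1-b_j)$. If $b_1\leq1/2$, this gives $\sum a_j=1$ and $a_1\leq\sum_{j>1}a_j$. If $b_1>1/2$, it gives $\sum a_j<1$ and $a_1=\sum_{j>1}a_j$. Both claims follow.
\end{proof}

Consider the Fuchsian equation
\begin{equation}\label{fuchs}
Y''+tq\,Y=0,
\end{equation}
whose exponents at $z_j$ are $(1\pm\mu_j)/2$. If $Y_1,Y_2$ are solutions with $Y_1'Y_2-Y_1Y_2'=1$ and monodromy in $\mathbf{SU}(2)$, then $\phi=4(|Y_1|^2+|Y_2|^2)^{-2}$ solves \eqref{lio} on $\Sigma$, with cone angles $2\pi\mu_j$.

\begin{defi}
A configuration is \emph{admissible} if such a pair $Y_1,Y_2$ exists for every $t\in(0,1)$.
\end{defi}

In that case the monodromy is irreducible. Otherwise it would be diagonal in some basis. The product of the two basis solutions would then define a nonzero holomorphic vector field on the sphere vanishing at $n\geq3$ points.

\begin{pro}\label{adm}
A configuration is admissible if $n=3$. It is also admissible if each $z_j$ is fixed by a nontrivial M\"obius involution that preserves the weighted configuration.
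\end{pro}

\begin{proof}
By Troyanov \cite{Tro} and Luo--Tian \cite{LuTi}, the inequalities of Lemma \ref{ineq} for $t<1$ imply that there is a unique conformal metric of curvature one on the sphere with cone angles $2\pi\mu_j$ at the $z_j$. The Schwarzian derivative of its developing map differs from $2tq\,dz^2$ by a quadratic differential with at most simple poles, located at the $z_j$. We must show that this difference vanishes.

For $n=3$ this is automatic. In the second case the difference is invariant under the involutions, by uniqueness. So it has no poles, and hence is zero.
\end{proof}

The surfaces will be built from the linear system
\begin{equation}\label{sys}
y'=t\,[s,y]\,s,\qquad y\in\C^2.
\end{equation}
For $t\ne1$ it is equivalent to \eqref{fuchs}. Indeed, differentiation shows that
\begin{equation}\label{gauge}
Y\longmapsto y=\binom{zU-(1-t)Y}{U},\qquad U=Y'-t\ell Y,
\end{equation}
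is an isomorphism between the spaces of solutions, with $[s,y]=Y'-\ell Y$.

For every $t$, a solution $y$ is determined by $\alpha=[s,y]$. Put $A=w\alpha$. From $(ws)'=qw\binom z1$ and $[\binom z1,s]=-1$ we get
\begin{equation}\label{scalar}
\left(\frac{A'}{qw^2}\right)'=(1-t)\frac{A}{w^2}.
\end{equation}

Suppose $z_j=0$, and drop the index $j$. The exponents of \eqref{scalar} at $0$ are $p_\pm=(2b-1\pm\mu)/2$. When $\mu>0$ we therefore have solutions $y_\pm$ of \eqref{sys} with
\[
\alpha_\pm=[s,y_\pm]=z^{k_\pm-1}(1+O(z)),\qquad k_\pm=(1\pm\mu)/2\in(0,1).
\]
They are eigenvectors of the local monodromy, with eigenvalues different from $1$. So they are obtained by integrating $t\alpha_\pm s$ term by term:
\begin{equation}\label{frob}
y_\pm=z^{k_\pm-1}\binom{zP_\pm}{Q_\pm},\qquad
P_\pm(0)=\frac{t(1-b)}{k_\pm}>0,\quad Q_\pm(0)=\frac{tb}{1-k_\pm}>0 .
\end{equation}
The functions $P_\pm,Q_\pm$ are holomorphic near $0$ and real on the real axis. Since $\mu<1$, the Frobenius recursion has no resonance. Hence they depend continuously on the weights and on $t\in(0,1]$, even where $\mu=0$.

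\begin{lem}\label{tone}
For $t=1$, the solution $y^0=\frac1w\binom z1$ spans the only line invariant under the monodromy of \eqref{sys}. In particular, the monodromy is not conjugate into $\mathbf{SU}(2)$.
\end{lem}

\begin{proof}
We have $[s,y^0]=1/w$, so $y^0$ is a solution. If some $b_j=1/2$, the exponents at $z_j$ coincide. The local monodromy is then a nontrivial Jordan block, and we are done.

Otherwise, suppose that $\tilde y$ spans a second invariant line. At $z_j$ the functions $\alpha=1/w$ and $\tilde\alpha=[s,\tilde y]$ have exponents $-b_j$ and $b_j-1$. So $\alpha\tilde\alpha\,dz$ is a meromorphic one-form on the sphere, with simple poles at the $z_j$ and no others. The Wronskian of $\alpha,\tilde\alpha$ is a nonzero multiple of $q$. Hence the residues are proportional to $\beta(b_j)$, where $\beta(x)=x(1-x)/(1-2x)$, and $\sum\beta(b_j)=0$.

On $(0,1/2)$ the function $\beta(x)/x$ is positive and strictly increasing. So one weight, say $b_1$, must exceed $1/2$. But then $\sum_{j>1}\beta(b_j)<\beta(1-b_1)=-\beta(b_1)$, a contradiction.
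\end{proof}

We now come to the comparison estimate. Let $I$ be a bounded arc with left endpoint $z_j=0$. We keep dropping the index $j$, and define on $I$
\[
\rho=\sqrt{q/c},\qquad B=(1-2b)\rho+2\ell+\rho'/\rho .
\]
Both $z\rho$ and $B$ are analytic at $0$, and $z\rho\to1$.

\begin{lem}\label{skew}
$B\geq0$ on $I$.
\end{lem}

\begin{proof}
Fix $z\in I$. Let $X$ be the random variable that equals $1/(z-z_i)$ with probability $b_i$. Its mean is $\ell$ and its variance is $q$. Put $Z=(X-\ell)/\sqrt q$ and $\gamma=\mathbb E Z^3$. Then
\[
q'=-2\,\mathbb EX^3+2\ell\,\mathbb EX^2=-2\gamma q^{3/2}-4\ell q,
\]
and so $B=\sqrt q\,\big((1-2b)/\sqrt c-\gamma\big)$.

The largest value $x>0$ of $Z$ corresponds to $i=j$, and so has probability $b$. Thus
\[
0\leq\mathbb E\big[(x-Z)(Z+1/x)^2\big]=x-1/x-\gamma,
\]
\[
b\,(x+1/x)^2\leq\mathbb E(Z+1/x)^2=1+1/x^2.
\]
The second line, which is Cantelli's inequality, gives $x\leq\sqrt{(1-b)/b}$. Therefore $\gamma\leq x-1/x\leq(1-2b)/\sqrt c$.
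\end{proof}

\begin{pro}\label{comp}
Let $0<t<1$. Then $\alpha_+$ has no zeros in $I$, and up to the first zero of $\alpha_-$ we have
\[
\big(\log(\alpha_+/\alpha_-)\big)'\geq\mu\rho .
\]
\end{pro}

\begin{proof}
As $\mu^2-(1-2b)^2=4(1-t)c>0$, we have $p_-<0<p_+$. For a solution $A$ of \eqref{scalar}, the function $p=A'/(\rho A)$ satisfies
\[
p'=-\rho\,(p-p_+)(p-p_-)+Bp .
\]
Take $A=w\alpha_\pm$. Then $e=p-p_\pm$ is analytic at $0$, vanishes there, and satisfies
\[
e'=\big(B-\rho(p-p_\mp)\big)e+Bp_\pm .
\]
The coefficient of $e$ is $\mp\mu/z+O(1)$. So there is an integrating factor $E>0$, with $E\sim z^{\pm\mu}$, such that $(eE)'=Bp_\pm E$. Since $\mu<1$, we have $eE\to0$ at $0$. By Lemma \ref{skew}, $\pm e\geq0$ for as long as $\alpha_\pm\neq0$.

In particular $|w\alpha_+|$ increases, so $\alpha_+$ never vanishes. Subtracting the two inequalities gives the estimate, because $p_+-p_-=\mu$.
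\end{proof}

\section{Bryant surfaces and their planar geodesics}

We view $\HH^3$ as the set of positive Hermitian $2\times 2$ matrices of determinant one, with the metric induced by $\langle m,m\rangle=-\det m$. Half-space coordinates $(\zeta,x_3)\in\C\times\R^+$ are given by
\[
\frac1{x_3}\begin{pmatrix}|\zeta|^2+x_3^2&\zeta\\ \bar\zeta&1\end{pmatrix}.
\]
The map $m\mapsto m/\tr m$ identifies $\HH^3$ with the Klein ball. We denote by $\Pi$ the totally geodesic plane $\{\im\zeta=0\}$.

Fix the points $z_j$, and a set $\cB$ of weight vectors for which the configuration is admissible. Let $(b,t)\in\cB\times(0,1)$. By \eqref{gauge}, the system \eqref{sys} has a fundamental matrix $F=(y^1,y^2)$ with determinant one and monodromy in $\mathbf{SU}(2)$. By irreducibility it is unique up to a right factor in $\mathbf{SU}(2)$. It is a holomorphic null immersion, so by \cite{Bry}
\[
\psi=\psi_{b,t}=FF^*:\Sigma\to\HH^3
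\]
is a Bryant surface. With $Y_1,Y_2$ as in Section 2 and $U_i=Y_i'-t\ell Y_i$, it is given explicitly by
\begin{equation}\label{explicit}
\zeta=z-(1-t)\frac{Y_1\bar U_1+Y_2\bar U_2}{|U_1|^2+|U_2|^2},\qquad
x_3=\frac{1-t}{|U_1|^2+|U_2|^2}.
\end{equation}
For $n=3$ the $Y_i$ are hypergeometric functions, and \eqref{gauge} is a version of the reduction made in \cite{BPS}.

Put $\sigma=([s,y^1],[s,y^2])$, so that $F'=ts\sigma$ and $F^{-1}s=(\sigma_2,-\sigma_1)^T$. Let $\eta$ be the unit normal in the direction of the mean curvature vector. Computing $\psi_z$ and $\psi_{z\bar z}$ gives
\begin{equation}\label{metric}
\langle d\psi,d\psi\rangle=t^2|\sigma|^4|dz|^2,\qquad \psi+\eta=\frac{2ss^*}{|\sigma|^2}.
\end{equation}

Let $\hat F$ be the fundamental matrix that equals the identity at a base point. Then $\psi=\hat FH\hat F^*$, where $H$ is positive, has determinant one, and satisfies $MHM^*=H$ for every monodromy matrix $M$ of $\hat F$. By irreducibility these linear equations have a one-dimensional space of solutions. So $\psi$ depends continuously on $(b,t)$ and analytically on $t$.

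We write a dot for $t\,\partial/\partial t$ at fixed $z$. Differentiating $\langle\psi+\eta,\psi\rangle=-1$ and using \eqref{metric}, we find that the normal velocity of the family is
\begin{equation}\label{vel}
v:=\langle\dot\psi,\eta\rangle=-\big(\log|\sigma|^2\big)^{\displaystyle\cdot}.
\end{equation}

Let $\cE\subset\cB\times(0,1)$ be the set of parameters for which $\psi_{b,t}$ is injective.

\begin{lem}\label{ends}
The map $\Psi=\psi/\tr\psi$ extends continuously to $\cB\times(0,1]\times(\C\cup\{\infty\})$, with values in the closed Klein ball. It sends $z_j$ to the ideal point $\zeta=z_j$, and $\Psi_{b,1}$ sends every $z$ to the ideal point $\zeta=z$. Each point of its domain has a neighbourhood on which all the maps $\Psi_{b,t}$ are injective.

Consequently, each $\psi_{b,t}$ is proper, $\cE$ is open, and $(b,t)\in\cE$ for $t$ close to $1$.
\end{lem}

\begin{proof}
Let $(b,t)\to(b_0,1)$. Every limit of $H/\tr H$ is a nonzero positive semidefinite form invariant under the monodromy at $(b_0,1)$. By Lemma \ref{tone} it has rank one, and $\Psi$ converges to $y^0y^{0*}/|y^0|^2$, smoothly on compact subsets of $\Sigma$. The limit is the standard embedding of the sphere. This proves the continuity and the local injectivity at the points of $\Sigma$ when $t=1$. When $t<1$ they hold because $\psi$ is an immersion.

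Now work near an end, say $z_j=0$. For $t<1$ we have $0<\mu<1$, so invariance under the local monodromy gives
\begin{equation}\label{diag}
\psi=\lambda_+y_+y_+^*+\lambda_-y_-y_-^*,\qquad \lambda_\pm>0.
\end{equation}
Put $m_\pm=\lambda_\pm|z|^{-1\pm\mu}$. By \eqref{frob}, with sums over the two signs,
\[
\psi_{11}=|z|^2\sum m_\pm|P_\pm|^2,\quad \psi_{22}=\sum m_\pm|Q_\pm|^2,\quad
\psi_{12}=z\sum m_\pm P_\pm\bar Q_\pm .
\]
The following estimates hold for all $\lambda_\pm>0$, uniformly for $(b,t)$ near any point of $\cB\times(0,1]$.

First, $\psi_{11}/\psi_{22}=O(|z|^2)$. This proves continuity at the end.

Second, put $\xi=\log z$ and write
\[
\tfrac12\log(\psi_{11}/\psi_{22})+i\arg\psi_{12}=\xi+\Lambda(\xi),
\]
where $\Lambda$ is $2\pi i$-periodic. The dependence of $\Lambda$ on $P_\pm,Q_\pm$ contributes $O(|z|)$ to $d\Lambda$. The ratio $m_+/m_-$ is a constant times $|z|^{2\mu}$. It contributes $O(|z|)$ to the imaginary part of $d\Lambda$, and
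\[
\mu\left(\frac{m_+|P_+|^2}{\sum m_\pm|P_\pm|^2}-\frac{m_+|Q_+|^2}{\sum m_\pm|Q_\pm|^2}\right)d\operatorname{Re}\xi
\]
to the real part. Hence $\|d\Lambda\|\leq\mu+O(|z|)<1$ on a fixed left half-plane. So $\xi+\Lambda(\xi)$ is injective there. As it commutes with translation by $2\pi i$, the map $\psi$ is injective on a fixed punctured disc.

For the last assertions, note that $\psi_{b,t}$ is injective if and only if $\Psi_{b,t}$ is. By the local injectivity, a sequence of pairs of distinct points with equal images cannot converge to the diagonal. So injectivity is an open condition on $\cB\times(0,1]$, and it holds at $t=1$.
\end{proof}

At the other end of the interval the surfaces converge, after rescaling, to a minimal surface, as in \cite{UY2}.

\begin{lem}\label{small}
For each $b$, we have $(b,t)\notin\cE$ when $t$ is small enough.
\end{lem}

\begin{proof}
Write $\hat F=\mathrm{Id}+t\Phi+O(t^2)$, where $\Phi'y=[s,y]s$. Expand $s=r_j/(z-z_j)+u_j+\cdots$, so that $[r_j,u_j]=c_j$. The residue $R_j$ of $\Phi'$ at $z_j$ satisfies
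\[
R_jr_j=-c_jr_j,\qquad R_ju_j=c_ju_j,\qquad \textstyle\sum_j R_j=0 .
\]
The $r_j$ are pairwise independent. So a common eigenvector of the $R_j$ would give $\sum\pm c_j=0$ with at most one minus sign. This is impossible, since $\sum_{k\neq j}c_k>\sum_{k\neq j}b_jb_k=c_j$.

Take any sequence $t\to0$. Along a subsequence, $H/\tr H$ tends to a form $H_0\geq0$ with $(iR_j)H_0+H_0(iR_j)^*=0$ for all $j$. If $H_0$ had rank one, its image would be a common eigenline. So $H_0>0$, and
\[
t^{-1}\big(H^{-1/2}\psi H^{-1/2}-\mathrm{Id}\big)\longrightarrow\tilde\Phi+\tilde\Phi^*,\qquad \tilde\Phi=H_0^{-1/2}\Phi H_0^{1/2},
\]
smoothly on compact sets.

The limit is a complete minimal immersion of $\Sigma$ in $\R^3$. Since $\tilde\Phi'$ has double poles, its ends are asymptotic to planes or half-catenoids. The $n\geq3$ limit normals correspond to the lines spanned by $H_0^{-1/2}r_j$, so they are distinct. Hence two ends are not parallel, and they cross transversally. This crossing persists for small $t$ in the subsequence.
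\end{proof}

Since $s$ is real, the uniqueness of $F$ gives $\psi(\bar z)=\overline{\psi(z)}$. So the surface is symmetric with respect to $\Pi$, and meets it orthogonally along the images of the $n$ arcs. These curves are what we call \emph{the planar geodesics} of $\psi$.

Let $I$ be a bounded arc with left endpoint $0$. On $I$ we may use the real frame $F=(\sqrt{\lambda_-}\,y_-,\sqrt{\lambda_+}\,y_+)$ from \eqref{diag}. Write
\[
\sigma=|\sigma|\big(\cos(\theta/2),\sin(\theta/2)\big),\qquad \theta\to 0 \text{ as } z\to0 .
\]
As $\sigma_1\sigma_2'-\sigma_2\sigma_1'=q$, we have $\theta'=2q/|\sigma|^2>0$. By Proposition \ref{comp}, $\sigma_2$ does not vanish. So $\theta$ maps $I$ onto an interval $(0,\Theta)$ with
\[
\Theta\leq2\pi .
\]
Let $l$ be the arclength of $\psi(I)$, and $\kappa$ its curvature in $\Pi$ with respect to $\eta$. Differentiating \eqref{metric} along $I$ gives $(\psi+\eta)'=2q\,t^{-1}|\sigma|^{-4}\psi'$, that is,
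\begin{equation}\label{kappa}
1-\kappa=\frac{d\theta}{dl}>0 .
\end{equation}
In particular, the angle measured from the other endpoint of $I$ is $\Theta-\theta$.

\begin{lem}\label{loop}
Let $z<\tilde z$ be points of $I$ with $\psi(z)=\psi(\tilde z)$. Then $\theta(\tilde z)-\theta(z)>\pi$. If moreover the loop $\psi([z,\tilde z])$ is simple and its two branches are tangent, then they form a cusp of interior angle $0$, and $\eta$ points out of the loop.
\end{lem}

\begin{proof}
Every loop contains a simple one, so assume that it is simple. At the point of the loop farthest from its vertex, the curvature with respect to the inner normal exceeds $1$. Since $\kappa<1$, the vector $\eta$ is the outer normal.

Let $\omega\in[0,2\pi]$ be the interior angle at the vertex. By \eqref{kappa} and the Gauss--Bonnet formula,
\[
\theta(\tilde z)-\theta(z)=\text{length}+\text{enclosed area}+\pi+\omega .
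\]
This exceeds $\pi$. It is also less than $2\pi$, so $\omega<\pi$. In the tangent case this forces $\omega=0$.
\end{proof}

The next result is the key to the paper.

\begin{teo}\label{mono}
If $z,\tilde z\in I$ satisfy $\theta(\tilde z)-\theta(z)>\pi$, then $v(z)+v(\tilde z)>0$. In particular this holds at every double point of a planar geodesic.
\end{teo}

\begin{proof}
By \eqref{vel}, $v=(\log\theta')^{\displaystyle\cdot}=d\dot\theta/d\theta$. The function $g=\tan(\theta/2)$ is a quotient of solutions of \eqref{scalar}. So its Schwarzian derivative is $2tq$ plus a term independent of $t$. On the other hand, the variation of this Schwarzian is $(\dot\theta_{\theta\theta\theta}+\dot\theta_\theta)\,\theta'^2$. Regarding $v$ as a function of $\theta$, we obtain
\begin{equation}\label{ode}
v_{\theta\theta}+v=f,\qquad f:=\frac{2tq}{\theta'^2}>0 .
\end{equation}
Hence, whenever $\theta_0\pm r\in(0,\Theta)$,
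\begin{equation}\label{sum}
v(\theta_0-r)+v(\theta_0+r)=2\cos r\;v(\theta_0)+\int_{-r}^{r}\sin(r-|x|)\,f(\theta_0+x)\,dx .
\end{equation}

We claim that $v(\pi/2)<0$. Put $a=2tc/\mu^2$, so that $\dot\mu=-a\mu$. For $\theta<\pi$ we have $\theta'=\sin\theta\,(\log g)'$. Since $g$ is a constant multiple of $\alpha_+/\alpha_-$, Proposition \ref{comp} gives
\begin{equation}\label{fbound}
f\leq\frac{a}{\sin^2\theta}\qquad(0<\theta<\pi).
\end{equation}
Near $z=0$, the function $\log g-\mu\log z$ is analytic in $(z,t)$. Therefore
\[
v=\cos\theta\,(\log g)^{\displaystyle\cdot}+\big(\log(\log g)'\big)^{\displaystyle\cdot}
=-a\mu\cos\theta\,\log z+E_1\cos\theta+E_2,
\]
with $E_1,E_2$ analytic at $z=0$. Now $\theta$ is comparable to $z^\mu$ with $\mu<1$, and $dz/d\theta=z(1+O(z))/(\mu\sin\theta)$. So, as $\theta\to0$,
\[
v\sin\theta\to0,\qquad v_\theta=-a\cot\theta+o(1).
\]
By \eqref{ode}, the derivative of $v_\theta\cos\theta+v\sin\theta$ is $f\cos\theta$. Integrating from $\varepsilon$ to $\pi/2$ and using \eqref{fbound},
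\[
v(\pi/2)\leq-\frac{a}{\sin\varepsilon}+o(1)+a\left(\frac1{\sin\varepsilon}-1\right).
\]
Thus $v(\pi/2)\leq-a<0$, as claimed. The same argument from the other endpoint gives $v(\Theta-\pi/2)<0$.

The interval $J=[\pi/2,\Theta-\pi/2]$ has length at most $\pi$. Length $\pi$ would contradict \eqref{sum} with $r=\pi/2$. On shorter intervals the operator $d^2/d\theta^2+1$ satisfies the maximum principle, so $v<0$ on $J$.

Finally, write $\theta(z)=\theta_0-r$ and $\theta(\tilde z)=\theta_0+r$. Then $\pi/2<r<\pi$ and $\theta_0\in J$. So both terms on the right of \eqref{sum} are positive. The last assertion follows from Lemma \ref{loop}.
\end{proof}

\section{The embeddedness problem}

We first describe the embedded members of the family. That they are bigraphs is known \cite{LeRo,CHR}; we include the form of the argument that we need.

Let $(b,t)\in\cE$ and $M=\psi(\Sigma)$. By Lemma \ref{ends}, $M$ is bounded in half-space coordinates. Let $W$ be the bounded component of its complement. Then $\eta$ points into $W$. Otherwise the maximum principle, applied to the horosphere through the highest point of $M$, would make $M$ a horosphere.

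For $r>0$ the set $M\cap\{\im\zeta\geq r\}$ is compact, and $M$ is not symmetric with respect to $\{\im\zeta=r\}$. So Alexandrov reflection in these planes goes on until $r=0$. It shows that $M^+=M\cap\{\im\zeta>0\}$ is a graph in the direction of $\im\zeta$ over an open set $\Omega\subset\Pi\cap\overline W$. It also shows that $\langle\eta,\partial/\partial\im\zeta\rangle<0$ on $M^+$.

By symmetry and injectivity, $M\cap\Pi$ is the union of the planar geodesics. So $M^+$ is the image of one of the two open half-planes, which we call $\Sigma^+$. Hence $\Omega$ is connected. It is disjoint from the planar geodesics, and it adheres to each of them from the side to which $\eta$ points. Each planar geodesic separates $\Pi$, so we conclude:
\begin{itemize}
\item[$(*)$] each planar geodesic has all the others on the side to which $\eta$ points.
\end{itemize}

\begin{pro}\label{touch}
Let $(b,t_0)\in\cB\times(0,1)$ belong to $\overline\cE\setminus\cE$. Then every double point of $\psi_{b,t_0}$ is a tangency of a planar geodesic with itself. For $t$ close to $t_0$, we have $(b,t)\in\cE$ if and only if $t>t_0$.
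\end{pro}

\begin{proof}
Write $\psi=\psi_{b,t_0}$ as a limit of embeddings $\psi_k$ of the family, all with the same $\Sigma^+$.

On $\Sigma^+$ we have $\im\zeta\geq0$, and the Jacobi field $\langle\eta,\partial/\partial\im\zeta\rangle$ is nonpositive. It is nonzero where $\im\zeta$ is maximal, so it is negative on $\Sigma^+$ by the strong maximum principle. It follows that $\im\zeta>0$ on $\Sigma^+$. Indeed, at an interior zero the mean curvature vector would point into $\{\im\zeta>0\}$.

The projection of $\psi|_{\Sigma^+}$ to $\Pi$ is thus a local diffeomorphism. Being a limit of injective maps, it is injective. So if $\psi(z)=\psi(\tilde z)$ with $z\neq\tilde z$, both points lie on arcs.

The two sheets through such a point are limits of disjoint sheets. So they are tangent, and one lies on one side of the other. If their normals $\eta$ agreed, the sheets would coincide by the maximum principle, contradicting the injectivity on $\Sigma^+$. Hence the normals are opposite, and no third sheet passes through the point.

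Write the two sheets as graphs over the tangent plane, with $\eta(z)$ pointing down and $\eta(\tilde z)$ pointing up. Let $d$ be the height of the sheet through $\tilde z$ minus the height of the sheet through $z$. Then $d(0)=0$ and $\Delta d(0)=4$. Since $d$ does not change sign, $d\geq0$ and $d\not\equiv0$.

The geodesic normal to both sheets lies in $\Pi$. For large $k$, a short segment of it joins the two corresponding sheets of $\psi_k$. Its endpoints lie on planar geodesics of $\psi_k$. It leaves them on the side opposite to $\eta$, and it meets the surface nowhere else. By $(*)$ its endpoints lie on the same planar geodesic. So $z$ and $\tilde z$ belong to the same arc.

Now vary $t$ with $b$ fixed, and let $d_t$ be the corresponding difference of heights. By Theorem \ref{mono},
\[
\dot d(0)=v(z)+v(\tilde z)>0 .
\]
For $t$ slightly less than $t_0$, the function $d_t$ takes both signs, so $\psi_{b,t}$ is not injective. For $t$ slightly greater than $t_0$, it is positive on a fixed neighbourhood of $0$. If $\psi_{b,t}$ had double points for a sequence $t\downarrow t_0$, then by Lemma \ref{ends} their pairs of preimages would accumulate at a pair $(z,\tilde z)$ as above. This is impossible.
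\end{proof}

\begin{teo}\label{main}
There is a continuous function $\tau:\cB\to(0,1)$ such that, for $(b,t)\in\cB\times(0,1)$, the following are equivalent:
\begin{enumerate}
\item[i)] $\psi_{b,t}$ is a proper embedding;
\item[ii)] none of its $n$ planar geodesics has a double point;
\item[iii)] $t>\tau(b)$.
\end{enumerate}
For $t=\tau(b)$, all double points of the surface are tangencies of a planar geodesic with itself.
\end{teo}

\begin{proof}
By Lemma \ref{ends}, the set $\{t:(b,t)\in\cE\}$ is open and contains all $t$ close to $1$. By Proposition \ref{touch}, none of its components has a right endpoint less than $1$. So it is an interval $(\tau(b),1)$, and $\tau(b)>0$ by Lemma \ref{small}. This proves that i) and iii) are equivalent. Proposition \ref{touch} also gives the last assertion.

As $\cE$ is open, $\tau$ is upper semicontinuous. Suppose that $b_k\to b$ and $\tau(b_k)<t_0<\tau(b)$. Then $(b,t_0)\in\overline\cE\setminus\cE$, and Proposition \ref{touch} gives $\tau(b)\leq t_0$, a contradiction. So $\tau$ is continuous.

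Clearly i) implies ii). For the converse, take an arc $I$ whose image has a double point at $t=\tau(b)$. Suppose that its image is simple for some $t_1<\tau(b)$. Being simple is an open condition, by Lemma \ref{ends}. So there is a first $t_2>t_1$ at which a double point appears.

Choose a simple loop at $t_2$. Its branches are tangent, since the curve is a limit of simple ones. By Lemma \ref{loop} they form a cusp, and $\eta$ points out of the loop. Define the difference of heights $d$ as before, now over the tangent line in $\Pi$. Then $d(0)=0$, and $d>0$ at nearby points on the side of the loop. Also $\dot d(0)>0$, by Theorem \ref{mono}. So the curve crosses itself for $t$ slightly less than $t_2$, a contradiction. Hence ii) fails for every $t\leq\tau(b)$.
\end{proof}

\section{Applications}

For $n=3$ we may take $\cB=\mathbf T$, by Proposition \ref{adm}. Let $M_{b,t}$ be the surface $\psi_{b,t}$. Up to isometries it does not depend on the three points $z_j$, and its growths are the numbers $\nu_j$ in \eqref{growths}.

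\begin{teo}[Classification of embedded trinoids]\label{class}
Up to isometries, the properly embedded Bryant surfaces of genus zero with three labelled ends are exactly the surfaces $M_{b,t}$ with $b\in\mathbf T$ and $\tau(b)<t<1$. Different parameters give different labelled surfaces. In particular, their moduli space is homeomorphic to $\R^3$.
\end{teo}

\begin{proof}
The $M_{b,t}$ with $t>\tau(b)$ are properly embedded, by Theorem \ref{main}. Conversely, let $M$ be a surface as in the statement. By \cite{CHR} (see Theorem 12 there), $M$ has finite total curvature, and its ends are regular and asymptotic to ends of catenoid cousins. We use the following known properties of such ends \cite{UY1,UY3,EaTo}.
\begin{enumerate}
\item The end is conformally a punctured disc. If $M$ is written as $FF^*$, both $dF\,F^{-1}$ and the Hopf differential have a double pole at the puncture.
\item The secondary Gauss map can be taken of order $z^\mu$ there, with $\mu>0$ and $\mu\neq1$.
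\item If its ideal point is placed at $\infty$, the end is a graph over the exterior of a disc. Its height is comparable to $|\zeta|^{1-\mu}$, and $\eta$ points up.
\end{enumerate}

First we show that $\mu<1$ at each end. Suppose $\mu>1$, and place the ideal point of this end at $\infty$. No other end has that ideal point, since $\eta$ points into one component of $\HH^3\setminus M$ and so cannot point up on two consecutive graphs. Hence $x_3\to0$ on all the ends. The region above the highest point of $M$ lies in the component into which $\eta$ points. The maximum principle then makes $M$ a horosphere, a contradiction. So the growths $\nu_j=1-\mu_j$ lie in $(0,1)$.

Place the punctures at $z_1,z_2,z_3\in\R$. By the first property, the columns of $F$ solve
\[
y'=[S,y]S,\qquad S=\sum_j\frac{r_j}{z-z_j},
\]
for some $r_j\in\C^2$; this is the spinor representation of \cite{BPS}. The Schwarzian derivatives of the secondary and hyperbolic Gauss maps differ by $2[S,S']$ \cite{UY1}, and the latter map is unbranched at the ends. So the coefficient of the double pole of $[S,S']$ at $z_j$ is $C_j=\nu_j(2-\nu_j)/4$. Therefore
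\[
C_j=\sum_{k\neq j}N_{jk},\qquad N_{jk}=N_{kj}:=\frac{[r_j,r_k]}{z_j-z_k}.
\]

The functions $[S,y]$ have exponents $(-1\pm\mu_j)/2$ at $z_j$. So the three local monodromies are elements of $\mathbf{SU}(2)$ with eigenvalues $e^{\pm i\pi\nu_j}$, and their product is the identity. They determine a geodesic triangle in $\mathbb S^3$ with sides $\pi\nu_j$. Thus, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{tri}
\nu_i\leq\nu_j+\nu_k,\qquad \nu_1+\nu_2+\nu_3\leq2 .
\end{equation}
The function $x(2-x)$ is increasing and strictly concave on $[0,1]$, and vanishes at $0$. Hence $C_i<C_j+C_k$, and
\[
N_{jk}=(C_j+C_k-C_i)/2>0 .
\]
It follows that there are unique $b\in\mathbf T$ and $t>0$ with $N_{jk}=tb_jb_k$; namely, $b_i$ is proportional to $1/N_{jk}$. In particular, the growths determine $(b,t)$.

The residues of $S$ and of $\sqrt t\,s$ have the same brackets, so they differ by an element of $\mathbf{SL}(2,\C)$. After an isometry we may assume $S=\sqrt t\,s$. By \eqref{tri} and Lemma \ref{ineq} we have $t\leq1$, and Lemma \ref{tone} excludes $t=1$. By irreducibility $M=M_{b,t}$, and $t>\tau(b)$ by Theorem \ref{main}.

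Finally, $\{(b,t):\tau(b)<t<1\}$ is homeomorphic to $\mathbf T\times(0,1)$, because $\tau$ is continuous.
\end{proof}

Next, take the $z_j$ to be M\"obius equivalent to the $n$-th roots of unity, and $b_j=1/n$. This configuration is admissible by Proposition \ref{adm}. In the coordinate where the ends are the roots of unity, the hyperbolic Gauss map is $z^{1-n}$ up to an isometry. So the $\psi_{b,t}$ are the cousins of the Jorge--Meeks $n$-noid \cite{RUY}. Their common growth increases from $0$ to $2/n$ as $t$ runs over $(0,1)$. Theorem \ref{main} gives the following, which for $n=3$ is the behaviour observed in \cite{BPS}.

\begin{cor}
For each $n\geq3$ there is $\nu^*_n\in(0,2/n)$ such that the Jorge--Meeks cousin with $n$ ends of growth $\nu\in(0,2/n)$ is embedded if and only if $\nu>\nu^*_n$.
\end{cor}

Proposition \ref{adm} and Theorem \ref{main} apply in the same way to $2k\geq4$ equally spaced ends with two alternating weights.

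Theorem \ref{class} also completes the list of embedded surfaces of low dual total curvature.

\begin{cor}
Let $M$ be a properly embedded Bryant surface of finite topology whose dual total absolute curvature is at most $8\pi$. Then $M$ is a horosphere, an embedded catenoid cousin, or a trinoid $M_{b,t}$ with $t>\tau(b)$.
\end{cor}

\begin{proof}
Let $M$ have genus $\gamma$ and $n$ ends. Its ends are regular and embedded, so its dual total absolute curvature is $4\pi(\gamma+n-1)$ \cite{CHR,UY3}. Hence $n\leq2$, or else $n=3$ and $\gamma=0$. The first case gives horospheres and catenoid cousins \cite{dCL,LeRo,CHR}. The second is Theorem \ref{class}.
\end{proof}

We close with a remark on the scope of the method. Proposition \ref{comp} holds for all real configurations, and admissibility serves only to keep the period problem solved while $t$ varies. For surfaces of positive genus, or with four or more ends and no symmetry, scaling the Hopf differential will in general create periods. The embeddedness problem for those surfaces remains open.

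\end{document}
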